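\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Hilbert--Schmidt Submodules and Resolutions]{Yang's Hilbert--Schmidt Problem over the Bidisk by Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We settle Yang's conjecture that finitely generated submodules of $H^2(\D^2)$ are Hilbert--Schmidt. It is true for one generator, with an exact determinant formula, and for finitely many generators in $H^4$. It is false for two generators in $H^p$ whenever $2\le p<4$. The positive results come from alternating sums of Gram determinants over a resolution by boxes.
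\end{abstract}
\maketitle

\section{Introduction}

Let $\D^2$ be the unit bidisk, $dm$ the normalized Lebesgue measure on the torus $\T^2$, and $H^p=H^p(\D^2)$ the Hardy spaces. The algebra $A=\C[z_1,z_2]$ acts on $H^2$ by multiplication. A submodule is a closed invariant subspace, and $[f_1,\dots,f_r]$ is the smallest submodule containing $f_1,\dots,f_r$. On a submodule $M$ the coordinate functions act as commuting isometries $R_1,R_2$. Their self-commutators have infinite rank. The operators that one can hope to be compact are instead the cross commutator and the core operator of Guo and Yang \cite{GY},
\[
S_M=R_1^*R_2-R_2R_1^*,\qquad C_M=I-R_1R_1^*-R_2R_2^*+R_1R_2R_1^*R_2^* .
\]
The submodule $M$ is called \emph{Hilbert--Schmidt} if $C_M$ is a Hilbert--Schmidt operator.

Our subject is the conjecture of R.~Yang that \emph{every finitely generated submodule of $H^2$ is Hilbert--Schmidt}; see \cite{LIY} and the survey \cite{Y19}. Yang proved this for polynomial generators, and also under a spectral hypothesis on the compressions of $z_1,z_2$ to $M^\perp$ \cite{Y99,Y01,Y05}. Luo, Izuchi and Yang \cite{LIY} proved it when $M$ contains $z_1-\varphi(z_2)$ for a finite Blaschke product $\varphi$. Zu and Lu \cite{ZL} showed that the property is preserved when inner functions are substituted for the two variables. To our knowledge the conjecture has remained open even for a single bounded generator. The recent solutions of the Arveson--Douglas problem on the ball \cite{BD,DFT} and on the bidisk \cite{GWZ} also concern polynomial generators.

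The obstacle is that a general $f\in H^2$ satisfies no algebraic relation and has no boundary regularity. A way around it is suggested by the example $f=z_1-z_2$. Here the nonzero singular values of $S_{[f]}$ are $\frac12,\frac13,\dots$ (see Section \ref{subsec:diagonal}), and so
\[
\det(I-S_{[f]}^*S_{[f]})=\prod_{k\ge2}\Big(1-\frac1{k^2}\Big)=\frac12=\frac{\exp\int\log|f|^2\,dm}{\|f\|_2^2}.
\]
The right hand side makes sense and is positive for every nonzero $f\in H^2$. One should therefore estimate the determinant, and not the Hilbert--Schmidt norm itself.

To do so we use an alternating sum resembling that of Douglas, Jabbari, Tang and Yu \cite{DJTY}. They resolve a monomial ideal by modules attached to boxes of exponents and to their intersections, and they compute a $K$-homology class as the alternating sum over the resolution. We consider the ideal $\langle z_1z_2\rangle$, with the inner product given by the weight $|f|^2$ and with logarithms of Gram determinants in place of $K$-homology classes. Monomials are no longer orthogonal, so the alternating sum acquires an error term. This term has a sign, it controls $S_M$, and the alternating sums telescope as the box grows. The outcome is our first theorem, in which $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm.

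\begin{theorem}\label{thm:cyclic}
Let $0\ne f\in H^2$ and $M=[f]$. Then $M$ is Hilbert--Schmidt, $z_1M+z_2M$ is closed and has codimension one in $M$, and
\[
\det(I-S_M^*S_M)=\frac{\exp\int\log|f|^2\,dm}{\dist(f,z_1M+z_2M)^2}.
\]
In particular,
\[
\|C_M\|_{HS}^2=1+2\|S_M\|_{HS}^2\le1+2\Big(\log\|f\|_2^2-\int\log|f|^2\,dm\Big).
\]
\end{theorem}

With several generators the answer depends on their integrability, and we determine exactly how.

\begin{theorem}\label{thm:several}
Let $2\le p,q\le\infty$.
\begin{enumerate}
\item Suppose that $\frac1p+\frac1q\le\frac12$. If $0\ne f_1\in H^p$ and $f_2,\dots,f_r\in H^q$, then $M=[f_1,\dots,f_r]$ is Hilbert--Schmidt. If moreover $f_1(0)\neq0$, then
\[
\|S_M\|_{HS}^2\le r\log\frac{\|f_1\|_2^2}{|f_1(0)|^2}.
\]
\item Suppose that $\frac1p+\frac1q>\frac12$. Then there are $f\in H^p$ and $g\in H^q$ such that, for $M=[f,g]$, the space $z_1M+z_2M$ is not closed and neither $C_M$ nor $S_M$ is compact.
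\end{enumerate}
\end{theorem}

Taking $(p,q)=(\infty,2)$, and then $p=q$, gives the following.

\begin{corollary}
A finitely generated submodule is Hilbert--Schmidt if it contains a nonzero bounded function, or if it has a finite set of generators in $H^4$. The exponent $4$ cannot be lowered. In particular, Yang's conjecture is false for submodules with two generators.
\end{corollary}

Several ingredients have a history. The two edge spaces of a finite box that we use appear in the work of Geronimo and Woerdeman \cite{GW} and of Knese \cite{K}, where their orthogonality characterizes Bernstein--Szeg\H{o} weights. Our error term is a conditional mutual information of Gaussian vectors, in the form found by Gelfand and Yaglom \cite{GeY}. Gleason, Richter and Sundberg \cite{GRS} used a bounded element of a submodule to compute its index, and our use of the relations $f_1f_i-f_if_1=0$ is a quantitative relative of their argument. Lacunary series generating invariant subspaces of higher index in one variable go back to Borichev \cite{B}; we prove the version that we need.

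In Section \ref{sec:weighted} we express the Hilbert--Schmidt property through Gram determinants. In Section \ref{sec:resolution} we set up the resolution and prove Theorem \ref{thm:cyclic} and Theorem \ref{thm:several}(1). Section \ref{sec:examples} contains examples, the last of which proves Theorem \ref{thm:several}(2).

\section{Weighted Hardy Modules and the Associated Cross Commutators}\label{sec:weighted}

This section introduces the modules to which the resolution will be applied.

\subsection{Notations}
A \emph{weight} is an integrable function $W$ on $\T^2$ whose values are positive semidefinite $r\times r$ matrices. Put $\cP=A^r$ and
\[
Q(x)=\int\langle Wx,x\rangle\,dm,\qquad x\in\cP .
\]
Let $H=H(W)$ be the Hilbert space obtained from $(\cP,Q)$ by dividing out the null vectors and completing. Multiplications by $z_1,z_2$ extend to commuting isometries $R_1,R_2$ of $H$. We define $S$ and $C$ on $H$ by the formulas of the Introduction. If $\mathbf f=(f_1,\dots,f_r)$ is a row of functions in $H^2$ and $W=\mathbf f^*\mathbf f$, then $x\mapsto\sum x_if_i$ identifies $H(W)$ with $[f_1,\dots,f_r]$.

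For a bounded operator $T$, let $s_k(T)$ be the supremum, over all $k$-dimensional subspaces, of the minimum of $\|Tx\|$ on the unit sphere of the subspace. These are the singular values when $T$ is compact, and $\sum s_k(T)^2<\infty$ exactly when $T$ is Hilbert--Schmidt. We shall see that $\|S\|\le1$. Define
\[
J(W)=-\sum_k\log\big(1-s_k(S)^2\big)\in[0,\infty].
\]
Then $\|S\|_{HS}^2\le J(W)$, and $e^{-J(W)}=\det(I-S^*S)$ if $J(W)$ is finite.

We also need two quotient forms,
\[
Q^0(c)=\inf_{y\in z_1\cP+z_2\cP}Q(c+y)\quad(c\in\C^r),\qquad
\widetilde Q(x)=\inf_{y\in z_1z_2\cP}Q(x+y)\quad(x\in\cP).
\]
Let $\delta(W)$ be the determinant of $Q^0$ in the standard basis $e_1,\dots,e_r$. When $\log\det W$ is integrable, set $\gamma(W)=\exp\int\log\det W\,dm$.

\subsection{Hilbert--Schmidt property}
Let
\[
E=H\ominus R_1H,\qquad G_i=R_iH\ominus R_1R_2H\quad(i=1,2),
\]
so that $G_2=R_2E$. The operator $F=P_ER_2|_E$ is Yang's fringe operator. The next lemma is essentially contained in \cite{Y01,Y19}, and we include its short proof.

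\begin{lemma}\label{lem:fringe}
\begin{enumerate}
\item $S^*S=(I-F^*F)\oplus0$ on $E\oplus R_1H$, and $s_k(S)=s_k(P_{G_1}P_{G_2})$.
\item If $S$ or $C$ is compact, then $R_1H+R_2H$ is closed.
\item If $S$ is Hilbert--Schmidt, then so is $C$, and
\[
\|C\|_{HS}^2=2\|S\|_{HS}^2+\dim(R_1H+R_2H)^\perp-\dim\ker F .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $SR_1=0$. For $x\in E$ we have $Sx=R_1^*R_2x$ and $R_2x\perp R_1R_2H$. Hence $\|Sx\|=\|P_{G_1}R_2x\|$ and $\|Fx\|^2+\|Sx\|^2=\|x\|^2$. This proves (1).

Since $R_2H=R_2E+R_1R_2H$, we have $R_1H+R_2H=R_1H\oplus FE$. Also $C=P_E-P_{G_2}$, and so $P_EC|_E=I-FF^*$. If $S$ or $C$ is compact, then $F^*F$ or $FF^*$ is Fredholm. In either case $F$ has closed range, which proves (2).

Finally,
\[
C^2=P_E(I-P_{G_2})P_E+(I-P_E)P_{G_2}(I-P_E).
\]
The two positive terms have traces $\tr(I-FF^*)$ and $\|S\|_{HS}^2$. The operators $FF^*$ and $F^*F$ are unitarily equivalent off their kernels, so
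\[
\tr(I-FF^*)=\tr(I-F^*F)-\dim\ker F+\dim\ker F^* .
\]
Here $\ker F^*=(R_1H+R_2H)^\perp$ has dimension at most $r$, because $\cP=\C^r+z_1\cP+z_2\cP$. This proves (3).
\end{proof}

\subsection{Geometry of the two edges}
Let $\cU_i=(z_i\C[z_i])^r$. These spaces are spanned by the monomials on the two edges of the quadrant of exponents, with the corner removed. Let $U_i\subset\cU_i$ be finite dimensional subspaces. Let $B$ be a positive semidefinite Hermitian form on $U_1\oplus U_2$ which is positive definite on $U_1$ and on $U_2$. Choose bases of $U_1,U_2$, and put
\[
j(B;U_1,U_2)=\log\frac{\det B|_{U_1}\cdot\det B|_{U_2}}{\det B|_{U_1\oplus U_2}},
\]
with the value $+\infty$ if the denominator vanishes. This does not depend on the bases. It depends continuously on $B$, as a function with values in the extended real line.

\begin{lemma}\label{lem:angle}
The number $j(B;U_1,U_2)$ is nonnegative and does not decrease when $U_1,U_2$ are enlarged. Moreover
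\[
J(W)=\sup j(\widetilde Q;U_1,U_2),
\]
where the supremum is over all finite dimensional $U_i\subset\cU_i$ on which $\widetilde Q$ is positive definite.
\end{lemma}

\begin{proof}
In orthonormal bases of $U_1$ and $U_2$ the Gram matrix is $\left(\begin{smallmatrix}I&K\\K^*&I\end{smallmatrix}\right)$, with determinant $\det(I-K^*K)$. Thus
\[
j(B;U_1,U_2)=-\sum_k\log\big(1-s_k(P_{U_1}P_{U_2})^2\big),
\]
where the projections are taken in the Hilbert space defined by $B$. The first assertion follows.

The projection of $H$ onto $H\ominus R_1R_2H$ realizes the form $\widetilde Q$. As $z_i\cP=\cU_i+z_1z_2\cP$, it maps $\cU_i$ onto a dense subspace of $G_i$. Every finite dimensional subspace of this image lifts to a subspace $U_i$ on which $\widetilde Q$ is positive definite. When these subspaces increase with dense union, $s_k(P_{U_1}P_{U_2})$ increases to $s_k(P_{G_1}P_{G_2})$. Now apply Lemma \ref{lem:fringe}(1) and monotone convergence.
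\end{proof}

\section{Resolutions of Finite Boxes}\label{sec:resolution}

In the first two subsections $W$ is a weight with $\log\det W$ integrable, so that $Q$ is positive definite on $\cP$. The last two subsections apply the results to submodules of $H^2$.

\subsection{Construction of the resolution}
For a finite set $\Lambda\subset\mathbb N^2$, let $\cP_\Lambda$ be the span of the monomials $z^ae_i$ with $a\in\Lambda$ and $1\le i\le r$. Let $D(\Lambda)$ be the logarithm of their Gram determinant with respect to $Q$, with $D(\emptyset)=0$. Since $R_1,R_2$ are isometries, $D$ is invariant under translations.

For $n,l\ge1$ consider the four boxes of lattice points
\[
\Lambda=[0,n)\times[0,l),\qquad X=[1,n)\times[0,l),\qquad Y=[0,n)\times[1,l),\qquad Z=X\cap Y .
\]
They give a sequence
\begin{equation}\label{eq:resolution}
0\longrightarrow\cP_Z\longrightarrow\cP_X\oplus\cP_Y\longrightarrow\cP_\Lambda\longrightarrow\C^r\longrightarrow0,
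\end{equation}
whose maps are $x\mapsto(x,-x)$, addition, and evaluation at the origin. It is exact, as one sees monomial by monomial. The resolution of $\langle z_1z_2\rangle$ in \cite{DJTY} is built from the two coordinate axes in $\mathbb N^2$ and their intersection. The sequence \eqref{eq:resolution} is its counterpart for the complements of the two axes, truncated to $\Lambda$.

Let $\widetilde Q_{n,l}$ be the quotient form of $Q$ modulo $\cP_Z$, restricted to
\[
\cP_{X\setminus Z}\oplus\cP_{Y\setminus Z}\subset\cU_1\oplus\cU_2 .
\]
Let $Q^0_{n,l}$ be the quotient form of $Q$ modulo $\cP_{X\cup Y}$, restricted to $\C^r$. Define
\[
D_{n,l}=D(\Lambda),\qquad v_{n,l}=\log\det Q^0_{n,l},\qquad j_{n,l}=j(\widetilde Q_{n,l};\cP_{X\setminus Z},\cP_{Y\setminus Z}),
\]
and set $D_{0,l}=D_{n,0}=D_{0,0}=0$.

\subsection{Properties of the box determinants}
We first compute the alternating sum over \eqref{eq:resolution}.

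\begin{proposition}\label{prop:alternating}
For all $n,l\ge1$,
\[
D_{n,l}-D_{n-1,l}-D_{n,l-1}+D_{n-1,l-1}=v_{n,l}-j_{n,l}.
\]
\end{proposition}

\begin{proof}
By the Schur complement formula, the numbers $D(X)-D(Z)$, $D(Y)-D(Z)$ and $D(X\cup Y)-D(Z)$ are the logarithms of the determinants of $\widetilde Q_{n,l}$ on $\cP_{X\setminus Z}$, on $\cP_{Y\setminus Z}$ and on their sum. Therefore
\[
D(X\cup Y)=D(X)+D(Y)-D(Z)-j_{n,l}.
\]
The same formula gives $D(\Lambda)=D(X\cup Y)+v_{n,l}$. By translation invariance, $D(X)=D_{n-1,l}$, $D(Y)=D_{n,l-1}$ and $D(Z)=D_{n-1,l-1}$.
\end{proof}

The following lower bound is the easy half of Szeg\H{o}'s limit theorem.

\begin{lemma}\label{lem:jensen}
For every finite $\Lambda$, we have $D(\Lambda)\ge|\Lambda|\log\gamma(W)$.
\end{lemma}

\begin{proof}
The matrix function $\log W$ is integrable, because $W$ and $\log\det W$ are. Choose a basis $\{x_k\}$ of $\cP_\Lambda$ which is orthonormal in $L^2(\T^2;\C^r)$ and orthogonal for $Q$. Jensen's inequality, applied to the spectral measure of multiplication by $W$ at $x_k$, gives
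\[
D(\Lambda)=\sum_k\log Q(x_k)\ge\sum_k\int\langle(\log W)x_k,x_k\rangle\,dm .
\]
The matrix $\sum_kx_k(\zeta)x_k(\zeta)^*$ is the same for all orthonormal bases. For the monomial basis it equals $|\Lambda|I$ at every $\zeta\in\T^2$. So the right hand side is $|\Lambda|\int\tr\log W\,dm$.
\end{proof}

\begin{proposition}\label{prop:upper}
We have $\delta(W)>0$ and $J(W)\le\log\delta(W)-\log\gamma(W)$.
\end{proposition}

\begin{proof}
Sum the identity of Proposition \ref{prop:alternating} over $1\le n,l\le N$. The left hand side telescopes to $D_{N,N}$, and Lemma \ref{lem:jensen} gives
\begin{equation}\label{eq:average}
\frac1{N^2}\sum_{n,l\le N}j_{n,l}\le\frac1{N^2}\sum_{n,l\le N}v_{n,l}-\log\gamma(W).
\end{equation}
As $\min(n,l)\to\infty$, the forms $Q^0_{n,l}$ decrease to $Q^0$, and the forms $\widetilde Q_{n,l}$ decrease to $\widetilde Q$ on each finite dimensional subspace of $\cU_1\oplus\cU_2$. Since $v_{n,l}\le v_{1,1}$, the upper limit of the right hand side of \eqref{eq:average} is at most $\log\delta(W)-\log\gamma(W)$. The left hand side is nonnegative, so $\delta(W)>0$.

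Fix $U_1,U_2$ as in Lemma \ref{lem:angle}. For all large $n$ and $l$,
\[
j_{n,l}\ge j(\widetilde Q_{n,l};U_1,U_2),
\]
and the latter tends to $j(\widetilde Q;U_1,U_2)$. As every $j_{n,l}$ is nonnegative, the lower limit of the left hand side of \eqref{eq:average} is at least $j(\widetilde Q;U_1,U_2)$. Take the supremum over $U_1,U_2$.
\end{proof}

For scalar weights this inequality is an equality. We use the theorem of Helson and Lowdenslager \cite{HL} for the lexicographic half-plane: if $W\ge0$ and $\log W$ are integrable on $\T^2$, then
\begin{equation}\label{eq:HL}
\inf_y\int|1+y|^2W\,dm=\gamma(W),
\end{equation}
where $y$ ranges over the span of the $z_1^az_2^b$ with either $a\ge1$, $b\in\mathbb Z$, or $a=0$, $b\ge1$.

\begin{proposition}\label{prop:equality}
If $r=1$, then $\det(I-S^*S)=\gamma(W)/\delta(W)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:upper} and Lemma \ref{lem:fringe}(1), the operator $I-F^*F$ is of trace class and $\det F^*F\ge\gamma(W)/\delta(W)>0$. In particular $F$ is bounded below. We prove the opposite inequality.

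Put $\xi_b=P_Ez_2^b$ for $b\ge0$. Since $R_1H$ is invariant under $R_2$, we have $F\xi_b=\xi_{b+1}$. The $\xi_b$ span a dense subspace of $E$, so $E_N=F^NE$ is the closed span of $\{\xi_b:b\ge N\}$. Let
\[
d_N=\dist(\xi_N,E_{N+1})=\dist(z_2^N,\,R_1H+R_2^{N+1}H).
\]
Then $d_0^2=\delta(W)$. Dividing by $z_2^N$ and using \eqref{eq:HL}, we see that $d_N^2$ decreases to $\gamma(W)>0$.

Regard $F$ as an isomorphism from $E_0$ onto $E_1$. It induces a map
\[
F_N:E_0/E_N\longrightarrow E_1/E_{N+1}
\]
which takes the basis $\xi_0,\dots,\xi_{N-1}$ to the basis $\xi_1,\dots,\xi_N$. The Gram determinants of these bases in the quotient spaces are $d_0^2\cdots d_{N-1}^2$ and $d_1^2\cdots d_N^2$. Hence $\det F_NF_N^*=d_N^2/d_0^2$.

On the other hand, $F_N^*$ is the restriction of $F^*$ to $E_1\ominus E_{N+1}$. So $F_NF_N^*$ is a compression of the operator $FF^*$ on $E_1$, which is unitarily equivalent to $F^*F$. By the min-max principle, compressing a positive contraction does not decrease its determinant. Thus $\det F^*F\le d_N^2/d_0^2$, and we let $N\to\infty$.
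\end{proof}

\subsection{Proof of Theorem \ref{thm:cyclic}}
For a nonzero $f\in H^2$ the function $\log|f|$ is integrable, and $\int\log|f|\,dm\ge\log|f(0)|$ \cite[Chapter 3]{R}. Take $W=|f|^2$. Then $H(W)\cong M$ and
\[
\delta(W)=\dist(f,z_1M+z_2M)^2\le\|f\|_2^2 .
\]
Proposition \ref{prop:equality} is the determinant formula. By Lemma \ref{lem:fringe}, $M$ is Hilbert--Schmidt and $z_1M+z_2M$ is closed. Its codimension is one because $\delta(W)>0$. Also $\ker F=0$, because $\det F^*F>0$. Lemma \ref{lem:fringe}(3) now gives $\|C_M\|_{HS}^2=1+2\|S_M\|^2_{HS}$, and the last assertion follows from $\|S_M\|_{HS}^2\le J(W)$. \qed

\subsection{Proof of Theorem \ref{thm:several}(1)}
Assume first that $f_1(0)\ne0$. The weight $W=\mathbf f^*\mathbf f$ has rank one, so we apply Proposition \ref{prop:upper} to $W_\varepsilon=W+\varepsilon I$, with $\varepsilon>0$. Its form is
\[
Q_\varepsilon(x)=\Big\|\sum x_if_i\Big\|_2^2+\varepsilon\sum\|x_i\|_2^2 .
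\]
As $\varepsilon\downarrow0$, the forms $\widetilde Q_\varepsilon$ decrease pointwise to $\widetilde Q$. By Lemma \ref{lem:angle},
\begin{equation}\label{eq:lsc}
J(W)\le\liminf_{\varepsilon\to0}J(W_\varepsilon).
\end{equation}
Since $\det W_\varepsilon=\varepsilon^{r-1}(\varepsilon+\sum|f_i|^2)$, the function $\log\det W_\varepsilon$ is integrable and
\begin{equation}\label{eq:gamma}
\gamma(W_\varepsilon)\ge\varepsilon^{r-1}|f_1(0)|^2 .
\end{equation}

We show that $\delta(W_\varepsilon)$ is also of order at most $\varepsilon^{r-1}$. Let $\sigma_n$ denote the Fej\'er means on $\T^2$. For $i\ge2$,
\begin{equation}\label{eq:syzygy}
\|\sigma_n(f_1)f_i-\sigma_n(f_i)f_1\|_2\longrightarrow0,
\end{equation}
because both products tend to $f_1f_i$ in $L^2$. For finite $p,q$ this follows from H\"older's inequality and $\frac1p+\frac1q\le\frac12$. If an exponent is infinite, the means of the bounded function are uniformly bounded and converge in measure, and we use dominated convergence.

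The vector $\sigma_n(f_1)e_i-\sigma_n(f_i)e_1\in\cP$ has constant term
\[
c_i=f_1(0)e_i-f_i(0)e_1 .
\]
So \eqref{eq:syzygy} gives $Q_\varepsilon^0(c_i)\le\varepsilon(\|f_1\|_2^2+\|f_i\|_2^2)$. Clearly $Q_\varepsilon^0(e_1)\le\|f_1\|_2^2+\varepsilon$. Hadamard's inequality for the basis $e_1,c_2,\dots,c_r$ yields
\[
|f_1(0)|^{2(r-1)}\,\delta(W_\varepsilon)\le\varepsilon^{r-1}\big(\|f_1\|_2^2+\varepsilon\big)\prod_{i=2}^r\big(\|f_1\|_2^2+\|f_i\|_2^2\big).
\]
Combine this with \eqref{eq:gamma} and Proposition \ref{prop:upper}. The powers of $\varepsilon$ cancel, and \eqref{eq:lsc} gives
\[
\|S_M\|_{HS}^2\le J(W)\le\log\frac{\|f_1\|_2^2}{|f_1(0)|^2}+\sum_{i=2}^r\log\frac{\|f_1\|_2^2+\|f_i\|_2^2}{|f_1(0)|^2}.
\]
Replacing $f_2,\dots,f_r$ by $tf_2,\dots,tf_r$ does not change $M$. Letting $t\to0$ proves the stated bound.

In general, choose $\lambda\in\D^2$ with $f_1(\lambda)\ne0$. Let $b_i(\zeta)=(\lambda_i-\zeta)/(1-\bar\lambda_i\zeta)$, and let $k_\lambda$ be the normalized reproducing kernel of $H^2$ at $\lambda$. The operator
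\[
Vh=k_\lambda\cdot h\big(b_1(z_1),b_2(z_2)\big)
\]
is unitary on $H^2$ and preserves each $H^p$. The $b_i$ are involutions in the disk algebra, so $VM=[Vf_1,\dots,Vf_r]$. Also $(Vf_1)(0)\ne0$. If $R_1',R_2'$ are the isometries on $VM$, the first part of the proof shows that $[R_1'^*,R_2']$ is Hilbert--Schmidt. Now $S_M$ is unitarily equivalent to $[b_1(R_1')^*,b_2(R_2')]$. By the identity $[T^{-1},T']=-T^{-1}[T,T']T^{-1}$, this operator lies in the ideal generated by $[R_1'^*,R_2']$. Hence $S_M$ is Hilbert--Schmidt, and Lemma \ref{lem:fringe}(3) completes the proof. \qed

\section{Examples}\label{sec:examples}

We first compare the determinant formula with a classical one, and then construct the submodule of Theorem \ref{thm:several}(2).

\subsection{Submodule $[z_1-z_2]$}\label{subsec:diagonal}
Let $W=w(\zeta)$, where $\zeta=z_1\bar z_2$ and $w$ is an integrable weight on the circle with integrable logarithm. Homogeneous polynomials of different degrees are then orthogonal, so $\delta(W)=\int w$. Division by $z_2^n$ identifies the homogeneous polynomials of degree $n\ge1$ with the span of $1,\dots,\zeta^n$ in $L^2(w)$. In this degree, $G_1$ and $G_2$ are spanned by the components of $\zeta^n$ and of $1$ orthogonal to $\zeta,\dots,\zeta^{n-1}$. The cosine of their angle is $|\alpha_{n-1}|$, where $\alpha_0,\alpha_1,\dots$ are the Verblunsky coefficients of $w$ \cite{S}. Proposition \ref{prop:equality} becomes
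\[
\prod_{n\ge0}(1-|\alpha_n|^2)=\frac{\exp\int\log w}{\int w},
\]
which is Szeg\H{o}'s theorem in Verblunsky's form. For $w=|1-\zeta|^2$ one has $|\alpha_n|=1/(n+2)$, and we recover the example in the Introduction.

\subsection{Two lacunary series in the Bergman space}
For the rest of the paper, let $\frac1p+\frac1q>\frac12$. Then $p$ and $q$ are finite, and we can choose
\[
0<\alpha<\tfrac1p,\qquad0<\beta<\tfrac1q,\qquad\eta:=\alpha+\beta-\tfrac12>0 .
\]
Both $\alpha$ and $\beta$ lie in $(\eta,\frac12)$. Fix an integer $L$ so large that
\begin{equation}\label{eq:L}
L^\eta>6,\qquad\sum_{i\ge1}L^{-2i\eta}\le\frac1{100},\qquad\sum_{i\ge1}L^ie^{-L^{2i-1}}\le\frac1{100}.
\end{equation}
Put $N_k=L^k$. Let $a_k=N_k^\alpha$ for even $k$, and $a_k=N_k^\beta$ for odd $k$. Then
\begin{equation}\label{eq:a}
L^{2\eta}\le a_{k+2}/a_k\le L,\qquad a_k\ge N_k^\eta,\qquad a_ka_{k-1}\ge N_{k-1}^{1/2+\eta}.
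\end{equation}
The numbers $\tau(\kappa)=\sum_{k\ge\kappa}a_k/N_k$ are finite and tend to $0$. The Bergman norm of $h=\sum\widehat h(n)t^n$ is given by $\|h\|_{L^2_a}^2=\sum|\widehat h(n)|^2/(n+1)$.

\begin{lemma}\label{lem:lacunary}
For every integer $\kappa\ge1$, every $B>0$ and every $n\ge0$ there is a constant $c(\kappa,B,n)$ with the following property. Let
\[
\varphi=u+\sum_{k\ge\kappa,\ k\text{ even}}a_kt^{N_k},\qquad\psi=v+\sum_{k\ge\kappa,\ k\text{ odd}}a_kt^{N_k},
\]
where $u,v\in H^\infty(\D)$ have norm at most $B$. Then for all $x,y\in\C[t]$,
\[
|\widehat y(n)|\le c(\kappa,B,n)\,\|x\varphi+y\psi\|_{L^2_a}.
\]
\end{lemma}

\begin{proof}
Choose an odd $k_0>\kappa$ such that $a_k\ge100B$ for all $k\ge k_0-1$. Let $k\ge k_0$ and $\rho_k=e^{-1/N_k}$. On the circle $|t|=\rho_k$ we have $|t^{N_l}|=\exp(-L^{l-k})$.

Suppose that $k$ is even. On this circle the $k$-th term of $\varphi$ has modulus $a_k/e$. By \eqref{eq:L} and \eqref{eq:a}, the earlier terms, the later terms and $u$ each contribute at most $a_k/100$. In $\psi$, the term of index $k-1$ is at most $a_{k-1}$, while the earlier terms, the later terms and $v$ each contribute at most $a_{k-1}/100$. Thus
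\[
|\varphi|\ge a_k/3,\qquad|\psi|\le2a_{k-1}\qquad\text{on }|t|=\rho_k .
\]
For odd $k$ the same holds with $\varphi$ and $\psi$ interchanged.

Let $h=x\varphi+y\psi$. Since $(l+1)e^{-2l/N_k}\le N_k$ for all $l\ge0$, the $L^2$ mean of $h$ on $|t|=\rho_k$ is at most $N_k^{1/2}\|h\|_{L^2_a}$. Let $\mu_k$ be the $L^2$ mean on this circle of $x$ when $k$ is even, and of $y$ when $k$ is odd. Means increase with the radius, and therefore
\[
\tfrac13a_k\mu_k\le N_k^{1/2}\|h\|_{L^2_a}+2a_{k-1}\mu_{k+1}.
\]
In terms of $\nu_k=\mu_k/a_{k-1}$, and using \eqref{eq:a}, this gives
\[
\nu_k\le3L^{1/2}N_{k-1}^{-\eta}\|h\|_{L^2_a}+6\nu_{k+1}.
\]
The $\mu_k$ are bounded because $x,y$ are polynomials. As $L^\eta>6$, it follows that $6^i\nu_{k_0+i}\to0$. Iterating, we obtain
\[
\nu_{k_0}\le3L^{1/2}\|h\|_{L^2_a}\sum_{i\ge0}6^iN_{k_0+i-1}^{-\eta},
\]
and the series converges. Finally $|\widehat y(n)|\le\rho_{k_0}^{-n}a_{k_0-1}\nu_{k_0}$.
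\end{proof}

\subsection{A submodule $[f,g]$ with noncompact core operator}
We place a copy of the preceding example on each of infinitely many complex lines. Fix distinct points $\omega_1,\omega_2,\dots\in\T$. For $h\in H^2$ write $h|_j(t)=h(t,\omega_jt)$. The Cauchy--Schwarz inequality in each degree gives
\begin{equation}\label{eq:restriction}
\big\|h|_j\big\|_{L^2_a}\le\|h\|_2 .
\end{equation}
Consider the homogeneous polynomials
\[
u_{N,i}=\frac1{N+1}\sum_{a=0}^Nz_1^{N-a}(\bar\omega_iz_2)^a .
\]
They have $\|u_{N,i}\|_\infty=1$ and $\|u_{N,i}\|_2^2=1/(N+1)$. Hence $\|u_{N,i}\|_s\le N^{-1/s}$ for $2\le s<\infty$. Moreover $u_{N,i}|_i=t^N$, and
\begin{equation}\label{eq:dirichlet}
(z_1-\bar\omega_iz_2)\,u_{N,i}=\frac{z_1^{N+1}-(\bar\omega_iz_2)^{N+1}}{N+1},\qquad
\big\|u_{N,i}|_j\big\|_\infty\le\frac2{N|\omega_i-\omega_j|}\quad(j\ne i).
\end{equation}
Given positive integers $\kappa_i$, set
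\[
\varphi_i=\sum_{k\ge\kappa_i,\ k\text{ even}}a_ku_{N_k,i},\qquad\psi_i=\sum_{k\ge\kappa_i,\ k\text{ odd}}a_ku_{N_k,i}.
\]
These series converge in $H^p$ and $H^q$ respectively, since $\alpha<1/p$ and $\beta<1/q$. Their norms tend to $0$ as $\kappa_i\to\infty$.

\smallskip
\noindent{\bf Step I: choice of the generators.}
We choose the $\kappa_i$ by induction. Once $\kappa_1,\dots,\kappa_n$ are fixed, the following objects are determined. Put
\[
B_n=2+\sum_{i<n}\frac{2\tau(\kappa_i)}{|\omega_i-\omega_n|}.
\]
A homogeneous polynomial $Y$ of degree $n-1$ is determined by the values $Y(1,\omega_j)$, $j\le n$. So there is $\Gamma_n\ge1$ such that, for every such $Y$,
\begin{equation}\label{eq:Gamma}
|Y(1,\omega_j)|\le c(\kappa_j,B_j,n-1)\ \text{ for all }j\le n\quad\Longrightarrow\quad\|Y\|_2\le\Gamma_n .
\end{equation}
Next put
\[
\Pi_n=\prod_{i\le n}(z_1-\bar\omega_iz_2),\qquad f^{(n)}=1+\sum_{i\le n}\varphi_i,\qquad g^{(n)}=\sum_{i\le n}\psi_i,
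\]
\[
x_n=-\Pi_ng^{(n)},\qquad y_n=\Pi_nf^{(n)} .
\]
By \eqref{eq:dirichlet} and the convergence of $\sum a_k/N_k$, the Taylor coefficients of $x_n$ and $y_n$ are absolutely summable. Let
\[
\varepsilon_n=\frac1{n\Gamma_n(\|x_n\|_\infty+\|y_n\|_\infty)} .
\]
Each $\kappa_i$ is now chosen so large that
\begin{gather}
2\tau(\kappa_i)\le2^{-i}|\omega_i-\omega_j|\quad\text{for all }j<i,\label{eq:choice1}\\
\|\varphi_i\|_p+\|\psi_i\|_q\le2^{-i}\min\{1,\varepsilon_1,\dots,\varepsilon_{i-1}\}.\label{eq:choice2}
\end{gather}
We define
\[
f=1+\sum_i\varphi_i\in H^p,\qquad g=\sum_i\psi_i\in H^q,\qquad M=[f,g].
\]

\smallskip
\noindent{\bf Step II: the coefficient maps are bounded.}
By \eqref{eq:dirichlet} and \eqref{eq:choice1}, the pair $f|_j,g|_j$ has the form of Lemma \ref{lem:lacunary} with $\kappa=\kappa_j$ and $B=B_j$. Let $x,y\in A$, and write $y^{[n]}$ for the homogeneous part of $y$ of degree $n$. The coefficient of $t^{n-1}$ in $y|_j$ is $y^{[n-1]}(1,\omega_j)$. So Lemma \ref{lem:lacunary}, \eqref{eq:restriction} and \eqref{eq:Gamma} give
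\[
\|y^{[n-1]}\|_2\le\Gamma_n\|xf+yg\|_2\qquad(n\ge1).
\]
Thus $xf+yg\mapsto y^{[n]}$ is well defined and extends to a bounded map $\Theta_n$ on $M$. For $n\ge1$ and $h,h'\in M$ we have
\begin{equation}\label{eq:Theta}
\|\Theta_{n-1}\|\le\Gamma_n,\qquad\Theta_n(z_1h+z_2h')=z_1\Theta_{n-1}h+z_2\Theta_{n-1}h' .
\end{equation}

\smallskip
\noindent{\bf Step III: $z_1M+z_2M$ is not closed.}
Let $h_n=x_nf+y_ng$. The Taylor polynomials of $x_n$ and $y_n$ converge uniformly and vanish at the origin. Hence $h_n$ lies in the closure of $z_1M+z_2M$, and
\[
\Theta_nh_n=y_n^{[n]}=\Pi_n,\qquad\|\Pi_n\|_2\ge1 .
\]
Since $x_nf^{(n)}+y_ng^{(n)}=0$, we have $h_n=x_n(f-f^{(n)})+y_n(g-g^{(n)})$. By \eqref{eq:choice2},
\[
\|h_n\|_2\le(\|x_n\|_\infty+\|y_n\|_\infty)\,\varepsilon_n=\frac1{n\Gamma_n}.
\]
Suppose that $z_1M+z_2M$ is closed. By the open mapping theorem there is a constant $K$, independent of $n$, such that $h_n=z_1h+z_2h'$ for some $h,h'\in M$ with $\|h\|_2+\|h'\|_2\le K\|h_n\|_2$. Then \eqref{eq:Theta} gives
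\[
1\le\|\Theta_nh_n\|_2\le\Gamma_nK\|h_n\|_2\le K/n,
\]
which is false for $n>K$.

So $z_1M+z_2M$ is not closed. By Lemma \ref{lem:fringe}(2), neither $S_M$ nor $C_M$ is compact. This proves Theorem \ref{thm:several}(2). \qed

\end{document}
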